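\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Isotropic Gaussian random fields on the sphere:\\
The exact modulus of continuity for an arbitrary\\ angular power spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sample regularity of an isotropic Gaussian random field on a sphere of dimension at least two is determined from its angular power spectrum, on which no assumption is made. If the field is $k$ but not $k+1$ times continuously differentiable, the modulus of continuity of its $k$th derivatives is shown to be almost surely asymptotic to an explicit deterministic function, with constant one. This function is the ground state energy of a generalized random energy model built from the spectrum. Necessary and sufficient conditions for every H\"older class follow, and the critical modulus conjectured by Lan, Marinucci and Xiao is established together with its constant. The uniform error of the truncated Karhunen--Lo\`eve expansion is also found to leading order.
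\end{abstract}

\section{Introduction}

The law of a centered isotropic Gaussian random field (GRF) $T$ on the unit sphere $\IS^n$ is determined by its angular power spectrum $(A_\ell,\ell\in\mathbb N_0)$, and one would like to read the regularity of the samples from this sequence. Lang and Schwab (2015, Theorems 4.5--4.7) proved that $\sum_\ell A_\ell\ell^{n-1+\beta}<\infty$ yields a modification in $C^\gamma(\IS^n)$ for every $\gamma<\beta/2$. Extensions and converses with an arbitrarily small loss in the exponent are due to Kerkyacharian et al.\ (2018), Cleanthous et al.\ (2020) and Da Costa et al.\ (2024). Continuity itself is characterized by the Dudley--Fernique theorem. See Marcus and Pisier (1981) for random Fourier series, Imekraz (2022) for a spectral criterion on compact manifolds, and Brun, Imekraz and Poly for H\"older versions.

Finer results have required a regular spectrum. For $A_\ell\asymp\ell^{-\alpha}$ on $\IS^2$ with $2<\alpha<4$, Lan, Marinucci and Xiao (2018) showed that the modulus of continuity divided by $h^{(\alpha-2)/2}\sqrt{\log(1/h)}$ has a positive and finite, but unidentified, upper limit. Lu, Ma and Xiao (2023) extended this to compact two-point homogeneous spaces. For $\alpha=4$, Lan, Marinucci and Xiao proved an upper bound of order $h\log(1/h)$ and conjectured that it is exact. In Euclidean space, Lee and Zhang (2026) recently treated fields whose increments have a standard deviation comparable to a regularly varying function and satisfy an integral condition and a correlation bound. They cover an analogous critical case on the line, again with an unidentified constant. Explicit constants, as in L\'evy's theorem for Brownian motion, are known for processes with sufficiently regular increment variance; see Marcus and Rosen (2006, Chapter 7).

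We remove all assumptions on the spectrum and identify the constant. On $\IS^2$, the first case of our main result, Theorem~\ref{thm:main}, says that every continuous isotropic GRF which is not continuously differentiable satisfies
\[
\lim_{h\to0}\frac{1}{\Phi_0(h)}\sup_{d(x,y)\le h}|T(x)-T(y)|=1,\qquad\IP\text{-a.s.}
\]
Here, with the Bessel function $J_0$,
\[
\Phi_0(h)=\sup\sum_{\ell\ge2}s_\ell\sqrt{\frac{2\ell+1}{2\pi}A_\ell\bigl(1-J_0(\ell r)\bigr)},
\]
and the supremum is over $0<r\le h$ and all sequences with $\sum_{j\le\ell}s_j^2\le4\log\ell+4\log^+(\ell r)$ for every $\ell\ge2$. The theorem holds for all $n\ge2$ and for derivatives of every order. Neither restriction in it can be dropped: the limit is random if the field has one more derivative, and the statement is false on the circle. For $A_\ell\sim A\ell^{-4}$ on $\IS^2$ it gives the modulus $\sqrt{A/\pi}\,h\log(1/h)$. We also derive criteria for membership in $C^k$ and $C^\gamma$. These are of the same kind as the qualitative results cited above; the new contribution is the exact asymptotics.

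The variational problem in $\Phi_0$ and its solution by a concave majorant come from the generalized random energy model of Derrida (1985); see Bovier and Kurkova (2004) and, for the free field with scale-dependent variance, Arguin and Ouimet (2016). Our lower bound adapts the multiscale second moment method described by Kistler (2015). Three further points are needed here. The estimates must be uniform over all spectra, with no bound on the number of scales. The two endpoints of an increment decouple at high frequencies and must be followed separately. Finally, near differentiability the concentration of the modulus can be too weak for a direct Borel--Cantelli argument.

Section~\ref{sec:fields} fixes the notation and proves estimates for a single random spherical harmonic. The functional of the spectrum is introduced in Section~\ref{sec:functional}, and Section~\ref{sec:sup} shows that it gives expected suprema to leading order. Section~\ref{sec:reg} contains the main theorem and its consequences. Truncation errors are the subject of Section~\ref{sec:approx}.

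\section{Isotropic Gaussian random fields on the sphere}\label{sec:fields}

Let $n\ge2$ and let $d$ be the geodesic distance on $\IS^n\subset\R^{n+1}$. A centered isotropic GRF has the Karhunen--Lo\`eve expansion [see Lang and Schwab (2015, Sections 2 and 3)]
\[
T=\sum_{\ell=0}^\infty\sqrt{a_\ell}\,Y_\ell,\qquad a_\ell:=\frac{N_\ell}{|\IS^n|}A_\ell,\qquad\sum_{\ell=0}^\infty a_\ell<\infty .
\]
Here $N_\ell\asymp\ell^{n-1}$ is the dimension of the space of spherical harmonics of degree $\ell$. The $Y_\ell$ are independent centered Gaussian elements of these spaces with $\E(Y_\ell(x)Y_\ell(y))=P_\ell(\langle x,y\rangle)$, where $P_\ell$ is the Gegenbauer polynomial of index $(n-1)/2$ normalized by $P_\ell(1)=1$. We work with $(a_\ell)$ and also call it the spectrum. On $\IS^2$ we have $a_\ell=(2\ell+1)A_\ell/(4\pi)$.

It is convenient to describe derivatives on the group $G:=\mathsf{SO}(n+1)$, with the operator norm $\|\cdot\|$. Fix $o\in\IS^n$, identify $o^\perp$ with $\R^n$, and let $\be$ be the first unit vector of $\R^n$. For $u\in\R^n$ put $E_u:=uo^\top-ou^\top$ and $g_u:=g\exp(E_u)$. Then $s\mapsto g_{su}o$ is the geodesic from $go$ with velocity $gu$, and $g_{su}\be$ is the parallel transport of $g\be$ along it. For a function $F$ on $G$ set $\partial_uF(g):=\frac{d}{ds}F(g_{su})|_{s=0}$. We regard a function $f$ on $\IS^n$ as the function $g\mapsto f(go)$.

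\begin{definition}
For $f\in C^k(\IS^n)$ let $D^kf:=\partial_\be^kf$ and
\[
\omega_k(f,h):=\sup_{g\in G,\ |u|\le h}\bigl|D^kf(g_u)-D^kf(g)\bigr| .
\]
\end{definition}

Thus $D^kf(g)$ is the $k$th derivative of $f$ along the geodesic from $go$ in the direction $g\be$, and $\omega_k$ compares such derivatives by parallel transport. In particular, $\omega_0$ is the usual modulus of continuity. By polarization, $\sum_{j\le k}\|D^jf\|_\infty$ is equivalent to the $C^k$ norm, and the $k$th derivatives of $f$ are H\"older continuous with exponent $\theta\in(0,1]$ if and only if $\omega_k(f,h)=O(h^\theta)$. Halving geodesics gives
\begin{equation}\label{eq:halving}
\omega_k(f,2h)\le2\,\omega_k(f,h).
\end{equation}

The letters $c,C$ denote positive constants that may depend on $n$ and on the order of the derivatives, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. We use two standard facts about a continuous centered Gaussian process $X$ on a compact set. If $S=\sup|X|$ and all variances are at most $\sigma^2$, then
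\begin{equation}\label{eq:conc}
\IP(|S-\E S|\ge s)\le2\exp\bigl(-s^2/(2\sigma^2)\bigr),\qquad s>0
\end{equation}
[Ledoux (2001, Theorem 7.1)]. If $\|X(t)-X(t')\|_2\le\rho(t,t')$ for a pseudometric $\rho$ with covering numbers $N(\rho,\cdot)$, then Dudley's bound holds [van der Vaart and Wellner (1996, Corollary 2.2.8)]:
\begin{equation}\label{eq:dudley}
\E\sup_{\rho(t,t')\le\eta}|X(t)-X(t')|\le C\int_0^\eta\sqrt{1+\log N(\rho,s/2)}\,ds .
\end{equation}

The first lemma shows that each single degree decorrelates beyond its wavelength. This fails on the circle, and it is the reason why no assumption on the spectrum is needed.

\begin{lemma}\label{lem:decay}
Let $\partial=\partial_{u_1}\cdots\partial_{u_m}$ and $\partial'=\partial_{u'_1}\cdots\partial_{u'_{m'}}$, where $m,m'\ge0$ and all vectors have length at most one. For $\ell\ge1$, $g,g'\in G$ and $\vartheta=d(go,g'o)$,
\begin{align}
\bigl|\E\bigl(\partial Y_\ell(g)\,\partial'Y_\ell(g')\bigr)\bigr|&\le C\ell^{m+m'}(1+\ell\sin\vartheta)^{-1/2},\label{eq:decay}\\
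\|\partial Y_\ell(g)-\partial Y_\ell(g')\|_2&\le C\ell^m\bigl(\ell\vartheta+\|g-g'\|\bigr).\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
The differentiation formula and the classical bound for Jacobi polynomials [Szeg\H{o} (1975, (4.21.7) and Theorem 7.32.2)] give
\[
|P_\ell^{(j)}(\cos\vartheta)|\le C\ell^{2j}(1+\ell\sin\vartheta)^{-j-(n-1)/2}.
\]
Let $p=m+m'$. By the chain rule, the covariance in \eqref{eq:decay} is a sum of terms $P_\ell^{(j)}(\cos\vartheta)$, $j\le p$, each multiplied by $j$ derivatives of $\langle go,g'o\rangle$ of total order $p$. These derivatives are bounded. At least $(2j-p)^+$ of them have order one, and these have modulus at most $\sin\vartheta$. Each term is therefore bounded by
\[
C\ell^{2j}(\sin\vartheta)^{(2j-p)^+}(1+\ell\sin\vartheta)^{-j-1/2}\le C\ell^p(1+\ell\sin\vartheta)^{-1/2}.
\]

For \eqref{eq:lip}, write $g'=g_zb$ with $|z|=\vartheta$ and $bo=o$, so that $\|b-I\|\le\|g-g'\|+\vartheta$. Integrating along $g_{sz}$, $0\le s\le1$, and using \eqref{eq:decay} on the diagonal gives $\|\partial Y_\ell(g)-\partial Y_\ell(g_z)\|_2\le C\ell^{m+1}\vartheta$. Moreover $\partial Y_\ell(g_zb)=\partial_{bu_1}\cdots\partial_{bu_m}Y_\ell(g_z)$. By multilinearity, this differs from $\partial Y_\ell(g_z)$ by at most $C\ell^m\|b-I\|$ in $L^2(\Omega)$.
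\end{proof}

Let $d\xi$ be the uniform probability measure on $\IS^{n-1}\subset\R^n$. For $s\ge0$ and $z\in\R^n$ define
\[
c_s:=\int|\xi_1|^{2s}\,d\xi=\frac{\Gamma(n/2)\Gamma(s+1/2)}{\sqrt\pi\,\Gamma(s+n/2)},\qquad
\psi_k(z):=2\int\xi_1^{2k}\bigl(1-\cos\langle\xi,z\rangle\bigr)\,d\xi .
\]
For $n=2$ we have $\psi_0(z)=2(1-J_0(|z|))$. From now on $k\in\mathbb N_0$ is fixed and $Z_\ell:=D^kY_\ell$.

\begin{lemma}\label{lem:var}
The following statements hold.
\begin{enumerate}
\item[(1)] $\psi_k(z)\asymp\min(1,|z|^2)$, and $\psi_k(z)\to2c_k$ as $|z|\to\infty$.
\item[(2)] As $\delta\to0$, $\psi_k(z')/\psi_k(z)\to1$ uniformly in $z\ne0$ and $|z'-z|\le\delta|z|$.
\item[(3)] As $\ell\to\infty$, uniformly in $g\in G$ and $0<|u|\le1$,
\[
\|Z_\ell(g)\|_2^2\sim c_k\ell^{2k},\qquad\|Z_\ell(g_u)-Z_\ell(g)\|_2^2\sim\ell^{2k}\psi_k(\ell u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Laplace's integral for Gegenbauer polynomials reads
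\[
P_\ell(\langle x,o\rangle)=\int\bigl(\langle x,o\rangle+i\langle x,\xi\rangle\bigr)^\ell\,d\xi,\qquad x\in\IS^n.
\]
Insert $x=\exp(-sE_\be/\ell)\exp(E_z/\ell)\exp(tE_\be/\ell)o=o+(z+(t-s)\be)/\ell+O(\ell^{-2})$. The integrand is entire in $(s,t,z)$ and converges locally uniformly to $\exp(i\langle z+(t-s)\be,\xi\rangle)$, so all its derivatives converge too. Differentiating $k$ times in each of $s$ and $t$ at zero, we obtain
\[
R_\ell(z):=\ell^{-2k}\E\bigl(Z_\ell(g)Z_\ell(g_{z/\ell})\bigr)\longrightarrow R(z):=\int\xi_1^{2k}\cos\langle\xi,z\rangle\,d\xi
\]
in $C^2$ on compact sets. By \eqref{eq:decay}, $|R_\ell(z)|\le C(1+|z|)^{-1/2}$ for $|z|\le\ell$, and so $R$ obeys the same bound. The function $\psi_k=2(c_k-R)$ is continuous and positive away from zero. Near zero it equals $(1+O(|z|^2))\int\xi_1^{2k}\langle\xi,z\rangle^2d\xi$, and the integral is a positive definite quadratic form. This proves (1) and (2).

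The functions $2(R_\ell(0)-R_\ell(z))$ and $\psi_k(z)$ are nonnegative and vanish at zero, as do their gradients. For $|z|\le K$ their difference is thus $o(1)|z|^2$. For $K\le|z|\le\ell$ both equal $2c_k+O(K^{-1/2})+o(1)$. Since $K$ is arbitrary, (3) follows.
\end{proof}

\section{A functional of the angular power spectrum}\label{sec:functional}

For a nonnegative sequence $v=(v_\ell)_{\ell\ge2}$ and a positive, strictly increasing, unbounded sequence $H=(H_\ell)_{\ell\ge2}$, let
\[
\cM(v,H):=\sup\Bigl\{\sum_{\ell\ge2}\sqrt{v_\ell}\,s_\ell:\ s_\ell\ge0,\ \sum_{j\le\ell}s_j^2\le2H_\ell\text{ for all }\ell\Bigr\}.
\]
This functional is monotone and homogeneous of degree $1/2$ in each argument. It is subadditive in $v$, and it is the increasing limit of its values on the truncations of $v$. If $v$ is supported in $[L,L']$, the Cauchy--Schwarz inequality and its equality case give
\begin{equation}\label{eq:CS}
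2H_L\sum_\ell v_\ell\le\cM(v,H)^2\le2H_{L'}\sum_\ell v_\ell ,
\end{equation}
where $L'=\infty$ is allowed. We record the well-known solution of the variational problem.

\begin{lemma}\label{lem:hull}
Let $v$ be supported in $[2,N]$ with $v_N>0$, and put $H_1:=0$. Let $F$ be the least concave majorant of the points $(H_\ell,\sum_{2\le j\le\ell}v_j)$, $1\le\ell\le N$. Then $\cM(v,H)=\int_0^{H_N}\sqrt{2F'(t)}\,dt$.
\end{lemma}

\begin{proof}
Let $\lambda_\ell>0$ be the slope of $F$ on $(H_{\ell-1},H_\ell)$, and let $I$ be the integral. On each maximal linear piece of $F$, the partial sums of $v_\ell/\lambda_\ell$ are at most those of $H_\ell-H_{\ell-1}$, with equality at the end of the piece. Hence $s_\ell^2=2v_\ell/\lambda_\ell$ is admissible and gives the value $\sum v_\ell\sqrt{2/\lambda_\ell}=I$. Conversely, $\sqrt{v_\ell}\,s_\ell\le v_\ell/\sqrt{2\lambda_\ell}+\sqrt{2\lambda_\ell}\,s_\ell^2/4$. The first terms sum to $I/2$. For admissible $s$ the second terms sum to at most $I/2$, by summation by parts, because $\lambda_\ell$ is nonincreasing.
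\end{proof}

In the proofs we group together the degrees on which $H$ is almost constant.

\begin{lemma}\label{lem:blocks}
For $q\in(1,2]$ and $j\in\mathbb Z$ let $I_j:=\{\ell:q^j\le H_\ell<q^{j+1}\}$ and $\sigma_j^2:=\sum_{\ell\in I_j}v_\ell$, and put
\[
\cM_q:=\sup\Bigl\{\sum_j\sigma_js_j:\ s_j\ge0,\ \sum_{i\le j}s_i^2\le2q^j\text{ for all }j\Bigr\}.
\]
Then $\cM_q\le\cM(v,H)\le\sqrt q\,\cM_q$, and $\cM_q\asymp\sum_jq^{j/2}\sigma_j$ with constants that depend only on $q$.
\end{lemma}

\begin{proof}
Replace $H_\ell$ by $q^j$ on $I_j$. Optimizing within each block by the Cauchy--Schwarz inequality turns $\cM$ into $\cM_q$, which gives the first claim. For the second, every admissible sequence has $s_j^2\le2q^j$, and $s_j^2=2(1-1/q)q^j$ is admissible.
\end{proof}

The number of pairs of points at distance about $r$ that can be distinguished at resolution $1/\ell$ is of order $\exp(H_\ell(r))$, where
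\[
H_\ell(r):=n\log\ell+n\log^+(\ell r),\qquad0\le r\le1 .
\]
Note that $n\log\ell\le H_\ell(r)\le2n\log\ell$. Our results are stated in terms of the following quantities.

\begin{definition}\label{def:Phi}
For $w\in\R^n$ with $0<|w|\le1/2$ and for $0<h\le1/2$, set
\[
M_k(w):=\cM\bigl((a_\ell\ell^{2k}\psi_k(\ell w))_{\ell\ge2},\,H(|w|)\bigr),\qquad
\Phi_k(h):=\sup_{0<|w|\le h}M_k(w).
\]
Furthermore, set
\[
\Sigma_k:=\sum_{j=0}^\infty2^{j/2}\Bigl(\sum_{2^j\le\log\ell<2^{j+1}}a_\ell\ell^{2k}\Bigr)^{1/2}.
\]
\end{definition}

By Lemma~\ref{lem:blocks}, $\Sigma_k<\infty$ if and only if $\cM((a_\ell\ell^{2k}),H(0))<\infty$, and in this case $\Phi_k$ is finite.

\section{Suprema of derivatives and of their increments}\label{sec:sup}

We treat two families of processes $(U_\ell(t),t\in\Theta)$ simultaneously. To each index $t$ we attach two points $x_1(t),x_2(t)\in\IS^n$.

\begin{itemize}
\item[(I)] \emph{Increments.} Let $0<r=|w|\le1/2$, $0<\delta\le1/2$ and $\Theta=G\times\{u:|u-w|\le\delta r\}$. For $t=(g,u)$ put $U_\ell(t)=Z_\ell(g_u)-Z_\ell(g)$, $x_1(t)=go$ and $x_2(t)=g_uo$. Let $\nu_\ell=\ell^{2k}\psi_k(\ell w)$.
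\item[(V)] \emph{Values.} Let $r=0$ and $\Theta=G$. For $t=g$ put $U_\ell(t)=Z_\ell(g)$ and $x_1(t)=x_2(t)=go$. Let $\nu_\ell=c_k\ell^{2k}$.
\end{itemize}

In both cases $H_\ell=H_\ell(r)$, and $\mu$ is the uniform probability measure on $\Theta$, that is, Haar measure times normalized Lebesgue measure in case (I) and Haar measure in case (V). We define the pseudometrics
\[
\rho_\ell(t,t'):=\ell\,d(x_1(t),x_1(t'))+\ell\,d(x_2(t),x_2(t'))+\|g-g'\|+|u-u'|/r,
\]
without the last term in case (V). Let $B_\ell(t)$ be the set of points within distance $\tau_\ell:=4(\log\ell)^4/\ell$ of one of $\pm x_1(t),\pm x_2(t)$. These sets decrease in $\ell$ for $\ell\ge e^4$.

\begin{lemma}\label{lem:geometry}
Let $q\in(1,2]$. For every sufficiently small $\delta$ there are $\ell_1\ge e^4$ and $C$, independent of $w$, such that the following holds for all $\ell,L,L'\ge\ell_1$ and $t,t'\in\Theta$.
\begin{enumerate}
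\item[(1)] $\nu_\ell/q\le\|U_\ell(t)\|_2^2\le q\nu_\ell$.
\item[(2)] $\|U_\ell(t)-U_\ell(t')\|_2\le C\sqrt{\nu_\ell}\,\rho_\ell(t,t')$, and $N(\rho_\ell,\eta)\le e^{H_\ell}(C/\eta)^C$ for $0<\eta\le1$.
\item[(3)] $U_\ell$ has the law of a sum $U_\ell^1+U_\ell^2$ of continuous, centered, jointly Gaussian processes with $\|U_\ell^i(t)\|_2^2\ge\nu_\ell/(2q)$ and
\[
\bigl|\E\bigl(U_\ell^1(t)U_\ell^2(t)\bigr)\bigr|\le C\nu_\ell(\log\ell)^{-2}.
\]
The same bound holds for $|\E(U_\ell^i(t)U_\ell^{i'}(t'))|$, $i,i'\in\{1,2\}$, whenever $x_{i'}(t')\notin B_\ell(t)$.
\item[(4)] With $\chi(L):=C(\log L)^{4n}e^{-H_L/2}$ and $i\in\{1,2\}$,
\[
\mu\{t':x_i(t')\in B_L(t)\}\le\chi(L),\qquad
\mu\{t':x_1(t')\in B_L(t),\ x_2(t')\in B_{L'}(t)\}\le\chi(L)\chi(L').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma~\ref{lem:var}.

(2) If $r=0$ or $\ell r\ge1$, then $\nu_\ell\asymp\ell^{2k}$, and we apply \eqref{eq:lip} at each endpoint. If $0<\ell r<1$, then $\nu_\ell\asymp\ell^{2k+2}r^2$, and we use
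\begin{equation}\label{eq:integral}
U_\ell(t)=\int_0^1\partial_uZ_\ell(g_{su})\,ds .
\end{equation}
Here $d(g_{su}o,g'_{su'}o)\le C(d(go,g'o)+r\|g-g'\|+|u-u'|)\le C\rho_\ell(t,t')/\ell$. By linearity in $u$ and Lemma~\ref{lem:decay} with $k+1$ derivatives, the integrands for $t$ and $t'$ differ by at most $C\ell^{k+1}r\rho_\ell(t,t')$ in $L^2(\Omega)$.

For the covering number, partition the pairs $(x_1,x_2)$ with $d(x_1,x_2)\le2r$ into at most $C(\ell/\eta)^n(1+\ell r/\eta)^n$ classes of diameter at most $\eta/(4\ell)$ in each coordinate. Partition the ranges of $g$ and $u/r$ into at most $(C/\eta)^C$ classes of diameter at most $\eta/4$, and take the common refinement.

(3) If $\ell r\ge(\log\ell)^4$, take $U_\ell^1(t)=-Z_\ell(g)$ and $U_\ell^2(t)=Z_\ell(g_u)$. In this range $\nu_\ell\sim2c_k\ell^{2k}$ uniformly, and $r/2\le d(x_1(t),x_2(t))\le1$. The claims follow from Lemma~\ref{lem:var} and \eqref{eq:decay}.

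Otherwise, let $U_\ell^1,U_\ell^2$ be independent copies of $U_\ell/\sqrt2$. Only the covariance of $U_\ell(t)$ and $U_\ell(t')$ needs to be estimated. The geodesic segments from $x_1$ to $x_2$ that belong to $t$ and $t'$ have length at most $3\tau_\ell/8$. If $x_{i'}(t')\notin B_\ell(t)$, then $d(\pm z,z')\ge\tau_\ell/4$ for all points $z,z'$ on the respective segments, and so $\ell\sin d(z,z')\ge c(\log\ell)^4$. Now apply \eqref{eq:decay}, at the endpoints if $r=0$ or $\ell r\ge1$, and in \eqref{eq:integral} if $0<\ell r<1$.

(4) Under $\mu$ both points are uniformly distributed on $\IS^n$. This gives the first bound, since $L^{-n}\le e^{-H_L/2}$. In case (I), given $g'$, the point $x_2(t')$ has a density bounded by $Cr^{-n}$. The rotation $g'_{u'}$ is also Haar distributed and independent of $u'$, so the same holds with the two points exchanged. We may therefore assume $L\ge L'$. In both cases the second measure is then at most
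\[
C(\log L\,\log L')^{4n}L^{-n}\max(1,L'r)^{-n}.
\]
Since $e^{-H_L/2}=L^{-n}\max(1/L,r)^{-n/2}$ and $\max(1/L,r)\le\max(1/L',r)$, we have
\[
L^{-n}\max(1,L'r)^{-n}\le e^{-(H_L+H_{L'})/2}.\qedhere
\]
\end{proof}

We now determine the expected supremum. It is essential that the threshold $\ell_0$ below does not depend on the spectrum.

\begin{theorem}\label{thm:sup}
Let $\eps>0$. For every sufficiently small $\delta$ there is $\ell_0=\ell_0(n,k,\eps,\delta)$ with the following property. In case (V), and in case (I) for every $w$, let $(a_\ell)$ be a finitely supported spectrum that vanishes for $\ell<\ell_0$. Put $X:=\sum_\ell\sqrt{a_\ell}\,U_\ell$ and $M:=\cM((a_\ell\nu_\ell),H(r))$. Then
\[
(1-\eps)M\le\E\sup_{t\in\Theta}|X(t)|\le(1+\eps)M .
\]
\end{theorem}

\begin{proof}
Fix $q\in(1,2]$ and $\delta$ as in Lemma~\ref{lem:geometry}, and let $\ell_0\ge\ell_1$. Constants may depend on $q$ and $\delta$. Terms $o(1)$ refer to $\ell_0\to\infty$ and are uniform in $w$ and in the spectrum. We use the notation of Lemma~\ref{lem:blocks} for $v_\ell=a_\ell\nu_\ell$. Block indices run through the finite set $J:=\{j:\sigma_j>0\}$, whose minimum $j_0$ tends to infinity uniformly as $\ell_0\to\infty$. Since $q$ may be taken close to one, it suffices to prove
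\begin{equation}\label{eq:goal}
(q^{-1}-o(1))\cM_q\le\E\sup|X|\le(q^2+o(1))\cM_q .
\end{equation}

\emph{Upper bound.} Let $X_j:=\sum_{\ell\in I_j}\sqrt{a_\ell}\,U_\ell$ and $\rho^{(j)}:=\rho_{\max I_j}$. These pseudometrics increase with $j$, and $\|X_j(t)-X_j(t')\|_2\le C\sigma_j\rho^{(j)}(t,t')$. Choose a $2^{-j}$-net $\mathcal N_j$ for $\rho^{(j)}$ with $\log|\mathcal N_j|\le q^{j+1}+Cj$, and a nearest point map $\pi_j:\Theta\to\mathcal N_j$.

Given $t$, apply the maps $\pi_j$ one after another in decreasing order of $j$, and let $t_j\in\mathcal N_j$ be the point reached at step $j$. Then $t_j$ determines $t_i$ for all $i\le j$, and $\rho^{(j)}(t,t_j)\le\sum_{i\ge j}2^{-i}=2^{1-j}$. By \eqref{eq:dudley} and Lemma~\ref{lem:blocks},
\[
\sum_j\E\sup_t|X_j(t)-X_j(t_j)|\le C\sum_j2^{-j}q^{j/2}\sigma_j=o(1)\cM_q .
\]
The definition of $\cM_q$ gives $|\sum_jX_j(t_j)|\le\sqrt Q\,\cM_q$ for all $t$, where
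\[
Q:=\max_j\max_{t_j\in\mathcal N_j}\frac1{2q^j}\sum_{i\le j}\frac{X_i(t_i)^2}{\sigma_i^2}.
\]
For fixed $t_j$, the variables $\zeta_i=X_i(t_i)/\sigma_i$ are independent with variance at most $q$, so that $\E\exp(\zeta_i^2/(2q^2))\le(1-1/q)^{-1/2}$. Markov's inequality and a union bound yield
\[
\IP(Q>y)\le\sum_{j\ge j_0}\exp\bigl(Cj+q^{j+1}-yq^{j-2}\bigr).
\]
The integral of the right-hand side over $y\ge q^4$ is $o(1)$. Thus $\E\sqrt Q\le q^2+o(1)$, which proves the upper bound in \eqref{eq:goal}.

\emph{Lower bound.} Take the pairs $(U_\ell^1,U_\ell^2)$ of Lemma~\ref{lem:geometry}(3) independent over $\ell$. We may assume that $X=\sum_j(X_j^1+X_j^2)$ with $X_j^i:=\sum_{\ell\in I_j}\sqrt{a_\ell}\,U_\ell^i$. Put $\zeta_j^i(t):=X_j^i(t)/\|X_j^i(t)\|_2$. Fix a sequence $(s_j)$ that is admissible for $\cM_q$, let $b_j:=s_j/\sqrt{2q}$, and consider the events
\[
\mathcal E(t):=\bigl\{\zeta_j^i(t)\in[b_j,b_j+1]\text{ for all }j\in J\text{ and }i=1,2\bigr\}.
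\]
Since $\|X_j^i(t)\|_2\ge\sigma_j/\sqrt{2q}$, we have $X(t)\ge q^{-1}\sum_j\sigma_js_j$ on $\mathcal E(t)$.

Let $p_j$ be the standard normal probability of $[b_j,b_j+1]$, and put
\[
\Pi:=\prod_jp_j^2,\qquad K_j:=\prod_{i\le j}p_i^{-1},\qquad K_0:=1 .
\]
From $p_i\ge(2\pi)^{-1/2}e^{-(b_i+1)^2/2}$ and $\sum_{i\le j}b_i^2\le q^{j-1}$ we get
\begin{equation}\label{eq:K}
\log K_j\le\tfrac12\bigl(q^{(j-1)/2}+\sqrt j\,\bigr)^2+Cj .
\end{equation}

Call two of the variables at level $j$ \emph{almost orthogonal} if their correlation has modulus at most $Cq^{-2j}$. For $m\le4$ pairwise almost orthogonal variables and large $j$, the inverse of the covariance matrix is $I+O(q^{-2j})$. As $(b_j+1)^2\le Cq^j$, their joint density on $[b_j,b_j+1]^m$ is then within a factor $\exp(\pm Cq^{-j})$ of the standard normal density. For large $\ell_0$, the product of these factors over $j\in J$ lies in $[1/2,2]$. On $I_j$ we have $\log\ell\asymp q^j$, so Lemma~\ref{lem:geometry}(3) shows that $\zeta_j^1(t)$ and $\zeta_j^2(t)$ are almost orthogonal. Different levels are independent, and hence $\IP(\mathcal E(t))\ge\Pi/2$.

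Next let $t,t'\in\Theta$, and let $L_j$ be the least $\ell\in I_j$ with $a_\ell>0$. For $i=1,2$ let $m_i$ be the largest $j\in J$ with $x_i(t')\in B_{L_j}(t)$, and put $m_i=0$ if there is none. In $\mathcal E(t)\cap\mathcal E(t')$, discard the conditions on $\zeta_j^i(t')$ for $j\le m_i$. By Lemma~\ref{lem:geometry}(3), the remaining variables at each level are pairwise almost orthogonal. Therefore
\[
\IP\bigl(\mathcal E(t)\cap\mathcal E(t')\bigr)\le2\,\Pi^2K_{m_1}K_{m_2}.
\]
Put $\chi_0:=1$ and $\chi_j:=\chi(L_j)\le Cq^{4nj}e^{-q^j/2}$. For fixed $t$, Lemma~\ref{lem:geometry}(4) gives
\[
\mu\{t':m_1=j,\ m_2=j'\}\le\chi_j\chi_{j'},\qquad j,j'\in J\cup\{0\}.
\]
By \eqref{eq:K}, $\sum_{j\in J}\chi_jK_j\le1$ for large $\ell_0$. So $W:=\mu\{t:\mathcal E(t)\text{ occurs}\}$ satisfies $\E W\ge\Pi/2$ and $\E W^2\le8\Pi^2$. It follows that
\[
\IP\Bigl(\sup|X|\ge q^{-1}\sum_j\sigma_js_j\Bigr)\ge\IP(W>0)\ge\frac{(\E W)^2}{\E W^2}\ge\frac1{32}.
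\]
By \eqref{eq:CS}, all variances of $X$ are at most $CM^2/\log\ell_0$. Thus \eqref{eq:conc} gives $\E\sup|X|\ge q^{-1}\sum_j\sigma_js_j-o(1)\cM_q$. Taking the supremum over $(s_j)$ completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Sample differentiability and the exact modulus of continuity}\label{sec:reg}

We first determine the number of continuous derivatives. For $k=0$ the criterion is the one of Salem--Zygmund type in Imekraz (2022). Let $T^\kappa:=\sum_{\ell\le\kappa}\sqrt{a_\ell}\,Y_\ell$.

\begin{theorem}\label{thm:Ck}
The field $T$ has a $C^k(\IS^n)$-valued modification if and only if $\Sigma_k<\infty$. In this case $T^\kappa$ converges to it in $L^1(\Omega;C^k(\IS^n))$.
\end{theorem}

\begin{proof}
If $\Sigma_k<\infty$, apply case (V) of Theorem~\ref{thm:sup} to $D^j(T^{\kappa'}-T^\kappa)$ for each $j\le k$. By Lemma~\ref{lem:blocks}, $(T^\kappa)$ is a Cauchy sequence in $L^1(\Omega;C^k(\IS^n))$, and its limit is a modification of $T$.

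Conversely, let $T$ be $C^k$-valued. Then $D^kT$ is a bounded Gaussian process, so $\E\|D^kT\|_\infty<\infty$. The field $S=T^\kappa-T^{\ell_0}$ is independent of the centered field $T-S$. Jensen's inequality gives $\E\|D^kS\|_\infty\le\E\|D^kT\|_\infty$ for all $\kappa>\ell_0$. The lower bound in Theorem~\ref{thm:sup} now shows that $\Sigma_k<\infty$.
\end{proof}

We always use this modification. By passing to the limit, Theorem~\ref{thm:sup} extends to spectra with infinite support and $\Sigma_k<\infty$. In the rest of the paper, constants may also depend on the spectrum. The next lemma collects what we need to know about $\Phi_k$.

\begin{lemma}\label{lem:Phi}
The following statements hold.
\begin{enumerate}
\item[(1)] For $\eps>0$ and all sufficiently small $\delta$, every spectrum satisfies $M_k(w/(1+\delta))\ge(1-\eps)M_k(w)$ for all $w$. Hence $\Phi_k(h/(1+\delta))\ge(1-\eps)\Phi_k(h)$ for all $h$.
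\item[(2)] If $\Sigma_{k+1}=\infty$, then $\Lambda(h):=\Phi_k(h)/h\to\infty$ as $h\to0$.
\item[(3)] If $\Sigma_k<\infty=\Sigma_{k+1}$, then for all small $h$, all $0<r\le h$ and all $|u|\le2r$,
\[
\|D^kT(g_u)-D^kT(g)\|_2^2\le C\,\frac{\Phi_k(h)^2}{\log(\Phi_k(h)/r)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma~\ref{lem:var}(2) and $H_\ell(r/(1+\delta))\ge(1-\delta/\log2)H_\ell(r)$.

For fixed $\ell$ we have $h^{-2}\psi_k(\ell h\be)\to c_{k+1}\ell^2$. So for every $N$,
\[
\liminf_{h\to0}M_k(h\be)/h\ge\cM\bigl((c_{k+1}a_\ell\ell^{2k+2}\mathbf 1_{\ell\le N}),H(0)\bigr).
\]
Letting $N\to\infty$ proves (2).

By Lemma~\ref{lem:decay}, the variance in (3) is at most $C\sum_\ell a_\ell\ell^{2k}\min(1,\ell r)^2$. For $L\ge2$, the degrees $\ell<L$ contribute at most $Cr^2L^{2k+2}$. By Lemma~\ref{lem:var}(1) and \eqref{eq:CS}, the other degrees contribute at most $CM_k(r\be)^2/\log L\le C\Phi_k(h)^2/\log L$. Choose $L^{2k+2}=\Phi_k(h)/r$, which is large by (2).
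\end{proof}

We can now prove the main result. Unless $T$ is discontinuous or infinitely differentiable, its first part applies to exactly one value of $k$.

\begin{theorem}\label{thm:main}
Let $T$ be a centered isotropic GRF on $\IS^n$, $n\ge2$, and let $k\in\mathbb N_0$ be such that $\Sigma_k<\infty$.
\begin{enumerate}
\item[(1)] If $\Sigma_{k+1}=\infty$, then
\[
\lim_{h\to0}\frac{\omega_k(T,h)}{\Phi_k(h)}=1
\]
$\IP$-almost surely and in $L^p(\Omega)$ for every $1\le p<\infty$.
\item[(2)] If $\Sigma_{k+1}<\infty$, then $\omega_k(T,h)/h$ converges $\IP$-almost surely to a finite random variable. This limit is not deterministic unless the samples of $T$ are constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1) in three steps and write $\Phi=\Phi_k$.

\emph{Step 1: The mean.} Fix $\eps\in(0,1)$, and choose $\delta$ and $\ell_0$ according to Theorem~\ref{thm:sup} and Lemma~\ref{lem:Phi}(1). Let $T'$ be the part of $T$ with degrees $\ell\ge\ell_0$. Replacing $T$ by $T'$ changes $\E\omega_k(T,h)$ and $\Phi(h)$ by $O(h)$, and this is $o(\Phi(h))$ by Lemma~\ref{lem:Phi}(2).

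For $0<|w|\le h$, the ball of case (I) with center $w/(1+\delta)$ lies in $\{|u|\le h\}$. Applying Theorem~\ref{thm:sup} to this ball and taking the supremum over $w$, we obtain
\[
\E\omega_k(T',h)\ge\bigl((1-\eps)^2-o(1)\bigr)\Phi(h).
\]

For the upper bound let $r_i=2^{-i}h$, $i\ge0$. Cover each annulus $\{r_i/2<|u|\le r_i\}$ by balls $\{|u-w|\le\delta|w|\}$ with centers in the annulus; the number of balls can be taken independent of $i$ and $h$. Let $S_{im}$ be the supremum of $|D^kT'(g_u)-D^kT'(g)|$ over $g\in G$ and $u$ in the $m$th ball. Theorem~\ref{thm:sup} gives $\E S_{im}\le(1+\eps)\Phi(h)$. By Lemma~\ref{lem:Phi}(3), the corresponding variances are at most $C\Phi(h)^2/\log(2^i\Lambda(h))$. Integrating \eqref{eq:conc}, we find
\[
\E\bigl(S_{im}-(1+2\eps)\Phi(h)\bigr)^+\le C\Phi(h)\bigl(2^i\Lambda(h)\bigr)^{-c\eps^2}.
\]
The sum over $i$ and $m$ is $o(\Phi(h))$, so $\E\omega_k(T',h)\le(1+2\eps+o(1))\Phi(h)$. Since $\eps$ is arbitrary, $\E\omega_k(T,h)\sim\Phi(h)$.

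\emph{Step 2: Concentration.} By \eqref{eq:conc} and Lemma~\ref{lem:Phi}(3), for all small $h$ and all $\eps>0$,
\begin{equation}\label{eq:dev}
\IP\Bigl(\Bigl|\frac{\omega_k(T,h)}{\E\omega_k(T,h)}-1\Bigr|>\eps\Bigr)\le2\Lambda(h)^{-c\eps^2}.
\end{equation}
Together with Step 1, this proves convergence in $L^p(\Omega)$.

\emph{Step 3: Almost sure convergence.} The function $\Lambda$ can grow arbitrarily slowly, so \eqref{eq:dev} need not be summable along a geometric sequence. We use monotonicity to pass to a sparser one. Fix $h_0>0$ and put $h_i=2^{-i}h_0$ and $V_i=\omega_k(T,h_i)/h_i$. By \eqref{eq:halving}, $V_i$ is nondecreasing in $i$, and $\E V_i\sim\Lambda(h_i)\to\infty$.

Fix $\eps\in(0,1)$. For each large integer $m$, consider the finite set of indices with $(1+\eps)^m\le\E V_i<(1+\eps)^{m+1}$, and select its first and last element if it is nonempty. At these indices the bound in \eqref{eq:dev} is at most $C(1+\eps)^{-c\eps^2m}$, which is summable in $m$. By the Borel--Cantelli lemma, almost surely $|V_i/\E V_i-1|\le\eps$ at all but finitely many selected indices. Monotonicity then gives
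\[
\frac{1-\eps}{1+\eps}\le\frac{V_i}{\E V_i}\le(1+\eps)^2
\]
for all large $i$. Hence $\omega_k(T,h_i)/\Phi(h_i)\to1$ almost surely.

Taking $h_0=2^{-j/N}$, $j=1,\dots,N$, we get convergence along $(2^{-i/N})_i$ for every $N$. Both $\omega_k(T,\cdot)$ and $\Phi$ are monotone. By Lemma~\ref{lem:Phi}(1), the ratios of consecutive values of $\Phi$ along this sequence tend to one uniformly as $N\to\infty$. This proves (1).

In case (2) the field is $C^{k+1}$-valued, and therefore
\[
\frac{\omega_k(T,h)}{h}\longrightarrow\sup_{g\in G,\ |u|=1}|\partial_uD^kT(g)| .
\]
The limit is a continuous seminorm of a centered Gaussian element of $C^{k+1}(\IS^n)$. Since zero belongs to the support of its law, the limit can be deterministic only if it vanishes. In that case $T$ is a polynomial in arc length along every great circle, and hence constant.
\end{proof}

The theorem identifies every H\"older class. We will use the estimate
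\begin{equation}\label{eq:dyadic}
M_k(w)\le C\sum_{i\ge1}\min(1,2^i|w|)\,2^{ik}\Bigl(i\sum_{2^i\le\ell<2^{i+1}}a_\ell\Bigr)^{1/2},
\end{equation}
which follows from subadditivity and \eqref{eq:CS}.

\begin{corollary}\label{cor:holder}
Let $\gamma=k+\theta$ with $0<\theta<1$. Then $T$ has a $C^\gamma(\IS^n)$-valued modification if and only if
\begin{equation}\label{eq:holder}
\sup_{L\ge2}\ L^{2\gamma}\log L\sum_{L\le\ell<2L}a_\ell<\infty .
\end{equation}
It has a modification with Lipschitz continuous $k$th derivatives if and only if $\Sigma_{k+1}<\infty$.
\end{corollary}

\begin{proof}
Under \eqref{eq:holder} we have $\Sigma_k<\infty$, and \eqref{eq:dyadic} gives $\Phi_k(h)=O(h^\theta)$. In both cases of Theorem~\ref{thm:main} it follows that $\omega_k(T,h)=O(h^\theta)$ almost surely.

Conversely, a $C^\gamma$-valued modification forces $\Sigma_k<\infty$. If $\Sigma_{k+1}<\infty$, then \eqref{eq:holder} follows from \eqref{eq:CS}. Otherwise Theorem~\ref{thm:main} gives $\Phi_k(h)=O(h^\theta)$, while \eqref{eq:CS} gives $\Phi_k(1/L)^2\ge cL^{2k}\log L\sum_{L\le\ell<2L}a_\ell$. The last claim follows from Theorems~\ref{thm:Ck} and~\ref{thm:main} and Lemma~\ref{lem:Phi}(2).
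\end{proof}

The hypothesis of Lang and Schwab is $\sum a_\ell\ell^\beta<\infty$. It implies \eqref{eq:holder} for all $\gamma<\beta/2$, which recovers their theorem for $n\ge2$. At a noninteger endpoint $\gamma=\beta/2$ it is neither necessary nor sufficient. For the former, take $a_\ell\ell^\beta=1/(\ell\log\ell)$. For the latter, take $a_\ell\ell^\beta=j^{-2}$ at $\ell=2^{j^3}$ and zero elsewhere. Since $\exp$ and $\log$ are smooth, the criteria of Theorem~\ref{thm:Ck} and Corollary~\ref{cor:holder} also characterize the regularity of the lognormal field $\exp(T)$.

Next we evaluate $\Phi_k$ for algebraically decaying spectra.

\begin{corollary}\label{cor:power}
Let $a_\ell\sim a\,\ell^{-1-2s}(\log\ell)^b$ with $a,s>0$ and $b\in\R$, and put $\lambda=\log(1/h)$. The following holds $\IP$-almost surely as $h\to0$.
\begin{enumerate}
\item[(1)] If $s=k+\theta$ with $0<\theta<1$, then
\[
\omega_k(T,h)\sim\Bigl(\frac{2\pi n\,a\,c_s}{\Gamma(1+2\theta)\sin(\pi\theta)}\Bigr)^{1/2}h^\theta\lambda^{(1+b)/2}.
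\]
\item[(2)] If $s=k+1$, then $T$ is $C^{k+1}$-valued for $b<-2$, and otherwise
\[
\omega_k(T,h)\sim\sqrt{2n\,a\,c_{k+1}}\;h\times
\begin{cases}
\lambda^{1+b/2}/\sqrt{1+b},&b\ge0,\\
\lambda^{1+b/2}/(1+b/2),&-2<b<0,\\
\log\lambda,&b=-2.
\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In all cases $\Sigma_k<\infty$, and $\Sigma_{k+1}<\infty$ only in case (2) with $b<-2$. The claimed expressions are increasing in $h$ near zero. It therefore suffices to evaluate $\sup_{|u|=1}M_k(hu)$.

(1) Let $K$ be large. By \eqref{eq:dyadic}, the degrees outside $[1/(Kh),K/h]$ contribute at most $\eps_Kh^\theta\lambda^{(1+b)/2}$ for small $h$, where $\eps_K\to0$ as $K\to\infty$. Inside this interval $H_\ell(h)\sim n\lambda$. By \eqref{eq:CS} and convergence of Riemann sums, uniformly in $u$,
\[
M_k(hu)^2\sim2na\,h^{2\theta}\lambda^{1+b}\int_0^\infty\frac{\psi_k(tu)}{t^{1+2\theta}}\,dt
=\frac{2\pi na\,h^{2\theta}\lambda^{1+b}}{\Gamma(1+2\theta)\sin(\pi\theta)}\int\xi_1^{2k}|\langle\xi,u\rangle|^{2\theta}\,d\xi .
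\]
By H\"older's inequality the last integral is at most $c_s$, with equality for $u=\be$.

(2) By \eqref{eq:dyadic}, the degrees above $1/(h\lambda)$ contribute $O(h\lambda^{(1+b)/2}\log\lambda)$. Any fixed finite set of degrees contributes $O(h)$. Both amounts are negligible. For $\ell\le1/(h\lambda)$ we have $H_\ell(h)=n\log\ell$ and $\psi_k(\ell hu)\sim\ell^2h^2\int\xi_1^{2k}\langle\xi,u\rangle^2d\xi$. This integral is largest for $u=\be$, where it equals $c_{k+1}$. So we may compute $\cM$ for
\[
v_\ell=a\,c_{k+1}h^2\int_{\log(\ell-1)}^{\log\ell}t^b\,dt,\qquad3\le\ell\le1/(h\lambda),
\]
with $v_2=O(h^2)$ chosen so that the slopes $v_\ell/(H_\ell-H_{\ell-1})$ are monotone.

For $b\ge0$ the slopes are nondecreasing and the majorant in Lemma~\ref{lem:hull} is linear. This gives $\cM^2\sim2n\lambda\cdot a\,c_{k+1}h^2\lambda^{1+b}/(1+b)$. For $b<0$ they are nonincreasing and the majorant passes through all the points. This gives $\cM\sim\sqrt{2na\,c_{k+1}}\,h\int_1^\lambda t^{b/2}\,dt$.
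\end{proof}

\begin{remark}
On $\IS^2$ with $A_\ell\sim A\ell^{-4}$ we have $a=A/(2\pi)$ and $c_1=1/2$, so that
\[
\omega_0(T,h)\sim\sqrt{A/\pi}\;h\log(1/h),\qquad\IP\text{-a.s.}
\]
If only $A_\ell\asymp\ell^{-4}$, the monotonicity of $\cM$ gives $\Phi_0(h)\asymp h\log(1/h)$. As $h\log(1/h)$ increases near zero, Theorem~\ref{thm:main} shows that almost surely
\[
\lim_{\eps\to0}\ \sup_{0<d(x,y)<\eps}\frac{|T(x)-T(y)|}{d(x,y)\,|\log d(x,y)|}
=\limsup_{h\to0}\frac{\Phi_0(h)}{h\log(1/h)}\in(0,\infty).
\]
This is the statement conjectured after Theorem 2 of Lan, Marinucci and Xiao (2018).

The route they proposed, strong local nondeterminism with the function $r^2|\log r|$, is not available. Indeed, let $x$ be the midpoint of $y$ and $z$, at distance $r$ from both. By Lemma~\ref{lem:decay}, the variance of $T(x)-(T(y)+T(z))/2$ is at most $C\sum_\ell\ell^{-3}\min(1,\ell r)^4=O(r^2)$.
\end{remark}

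\begin{remark}
The assumption $n\ge2$ is necessary. On the circle, let $L_j=2^{j^2}$ and
\[
T(x)=\sum_{j\ge1}L_j^{-1/2}\bigl(\zeta_j\cos(L_jx)+\zeta_j'\sin(L_jx)\bigr)
\]
with independent standard normal coefficients. This field is continuous and isotropic. The amplitudes $R_j=(\zeta_j^2+\zeta_j'^2)^{1/2}$ are almost surely $O(\sqrt{\log j})$. At the scale $\pi/L_j$, all terms but the $j$th are therefore negligible, and
\[
L_j^{1/2}\,\omega_0(T,\pi/L_j)=2R_j+o(1),\qquad\IP\text{-a.s.}
\]
Thus $T$ is not continuously differentiable, and no deterministic normalization makes $\omega_0(T,h)$ converge to one, even in probability.
\end{remark}

\section{Approximation of isotropic Gaussian random fields}\label{sec:approx}

Lang and Schwab (2015, Section 5) bound the error $T-T^\kappa$ in $L^2(\IS^n)$ for algebraically decaying spectra. Theorem~\ref{thm:sup} gives the leading term of the uniform error, for every spectrum and every available derivative.

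\begin{theorem}
Assume that $\Sigma_k<\infty$ and that infinitely many $a_\ell$ are positive. Let
\[
\Psi_k(\kappa):=\cM\bigl((c_ka_\ell\ell^{2k}\mathbf 1_{\ell>\kappa}),H(0)\bigr).
\]
Then $\|D^k(T-T^\kappa)\|_\infty/\Psi_k(\kappa)\to1$ in $L^p(\Omega)$ as $\kappa\to\infty$, for every $1\le p<\infty$.
\end{theorem}

\begin{proof}
Case (V) of Theorem~\ref{thm:sup} gives $\E\|D^k(T-T^\kappa)\|_\infty\sim\Psi_k(\kappa)$. By Lemma~\ref{lem:decay} and \eqref{eq:CS}, the variance of $D^k(T-T^\kappa)(g)$ is at most $C\Psi_k(\kappa)^2/\log\kappa$. The claim follows from \eqref{eq:conc}.
\end{proof}

For example, let $a_\ell\sim a\,\ell^{-1-2s}$ with $s>k$. Applying \eqref{eq:CS} to the degrees in $(\kappa,K\kappa]$ and to the dyadic blocks above them, and then letting $K\to\infty$, we obtain
\[
\Psi_k(\kappa)\sim\sqrt{\frac{n\,a\,c_k}{s-k}}\ \kappa^{k-s}\sqrt{\log\kappa}.
\]

\section*{References}
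\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arguin, L.-P. and Ouimet, F. (2016). Extremes of the two-dimensional Gaussian free field with scale-dependent variance. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{13}. arXiv:1508.06253.

Bovier, A. and Kurkova, I. (2004). Derrida's generalized random energy models 2: Models with continuous hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40} 481--495.

Brun, P., Imekraz, R. and Poly, G. Random zonal eigenfunctions and a H\"older version of the Paley--Zygmund theorem on compact manifolds. Preprint.

Cleanthous, G., Georgiadis, A. G., Lang, A. and Porcu, E. (2020). Regularity, continuity and approximation of isotropic Gaussian random fields on compact two-point homogeneous spaces. \emph{Stochastic Process. Appl.} \textbf{130} 4873--4891.

Da Costa, N., Pf\"ortner, M., Da Costa, L. and Hennig, P. (2024). Sample path regularity of Gaussian processes from the covariance kernel. arXiv:2312.14886.

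Derrida, B. (1985). A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.} \textbf{46} 401--407.

Imekraz, R. (2022). A necessary and sufficient condition for probabilistic continuity on a boundaryless compact Riemannian manifold. \emph{J. \'Ec. polytech. Math.} \textbf{9} 747--805.

Kerkyacharian, G., Ogawa, S., Petrushev, P. and Picard, D. (2018). Regularity of Gaussian processes on Dirichlet spaces. \emph{Constr. Approx.} \textbf{47} 277--320.

Kistler, N. (2015). Derrida's random energy models. From spin glasses to the extremes of correlated random fields. In \emph{Lecture Notes in Math.} \textbf{2143}. Springer. arXiv:1412.0958.

Lan, X., Marinucci, D. and Xiao, Y. (2018). Strong local nondeterminism and exact modulus of continuity for spherical Gaussian fields. \emph{Stochastic Process. Appl.} \textbf{128} 1294--1315.

Lang, A. and Schwab, Ch. (2015). Isotropic Gaussian random fields on the sphere: Regularity, fast simulation and stochastic partial differential equations. \emph{Ann. Appl. Probab.} \textbf{25} 3047--3094.

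Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc.

Lee, C. Y. and Zhang, T. (2026). Sharp moduli of continuity for Gaussian fields and stochastic PDEs via correlation bounds. arXiv:2607.20956.

Lu, T., Ma, C. and Xiao, Y. (2023). Strong local nondeterminism and exact modulus of continuity for isotropic Gaussian random fields on compact two-point homogeneous spaces. \emph{J. Theoret. Probab.} \textbf{36} 2403--2425.

Marcus, M. B. and Pisier, G. (1981). \emph{Random Fourier Series with Applications to Harmonic Analysis}. Princeton Univ. Press.

Marcus, M. B. and Rosen, J. (2006). \emph{Markov Processes, Gaussian Processes, and Local Times}. Cambridge Univ. Press.

Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. Amer. Math. Soc.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\endgroup
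\end{document}
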